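# Optimal model independent bounds on the vector amplitudes from the angular observables in $B^0\to K^{*0}\mu^+\mu^-$ and $B^+\to K^{*+}\mu^+\mu^-$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We derive optimal lower bounds on the change of the vector amplitudes needed to connect two sets of binned $B\to K^*\mu^+\mu^-$ angular observables. The bounds contain no form factors and hold for non-local contributions of any phase, helicity structure and $q^2$ dependence. They give a direct comparison of the $B^0$ and $B^+$ modes, the minimal correction to any Standard Model prediction, and the minimal absorptive amplitude in the presence of arbitrary complex Wilson coefficients. We evaluate the closed-form bounds with LHCb data.

&nbsp;

The LHCb collaboration has measured the angular distributions of $B^0\to K^{*0}\mu^+\mu^-$ [1] and $B^+\to K^{*+}\mu^+\mu^-$ [2], and has since extended the $B^0$ analysis to $8.4\ {\rm fb}^{-1}$ [3]. Hurth, Mahmoudi and Neshatpour [4] compared the two modes through New Physics (NP) fits. Assuming 10% power corrections, they obtained $\delta C_9^\mu=-1.03\pm0.15$ for $B^0$ and $-2.06\pm0.34$ for $B^+$. They also pointed out that the $B^0$ tension with the Standard Model (SM) is $5.4\sigma$ or $3.3\sigma$, depending on how these corrections are parameterised.

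Later analyses fit the non-local terms with polynomials of 18 [5] or 12 [6] parameters, or describe them by a dispersion relation saturated by vector mesons [7] (see also Ref. [8]). All of them need an ansatz and a set of form factors, and the quoted tension ranges from about $4\sigma$ [3] to at most $2\sigma$ [7]. Here we optimise over all non-local functions analytically. The results are inequalities that every such model must obey, and each is the best possible for the observables it uses.

We consider the operators $O_{7,9,10}^{(\prime)}$ together with the hadronic operators, at lowest order in QED. The transversity amplitudes are $A_\lambda^{L,R}=(V_\lambda\mp a_\lambda)/\sqrt2$ for $\lambda=0,\parallel,\perp$, with

$$a_\lambda=C_{10}\,\mathcal F_\lambda(q^2),\qquad V_\lambda=C_9^\lambda(q^2)\,\mathcal F_\lambda(q^2).\tag{1}$$

The real functions $\mathcal F_\lambda$ are the local form factors with their kinematic factors. The complex functions $C_9^\lambda$ collect $C_9$, the dipole term and all non-local contributions, and are left arbitrary. Non-local terms couple to the muons through a photon, so they do not enter $a_\lambda$. We display formulas for $C_{10}'=0$. Statements written in terms of norms hold unchanged for $C_{10}'\neq0$.

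To treat CP averages, we regard each amplitude as a pair $(f,\bar f)$, where $\bar f$ has its weak phases conjugated. For a given bin we set

$$\langle f,h\rangle=\int dq^2\,(fh^*+\bar f\bar h^*),\qquad f\cdot h={\rm Re}\langle f,h\rangle,\qquad \|f\|^2=f\cdot f .$$

With $\Gamma$ the summed rate in the bin, $f_0=F_L$ and $f_{\perp,\parallel}=\frac12(1-F_L)\pm S_3$, the standard expressions [9] become $\Gamma f_\lambda=\|V_\lambda\|^2+\|a_\lambda\|^2$ and

$$\begin{aligned}
\sqrt2\,\Gamma S_4&={\rm Re}\big[\langle V_0,V_\parallel\rangle+\langle a_0,a_\parallel\rangle\big], &\Gamma S_7/\sqrt2&=-{\rm Im}\big[\langle V_0,a_\parallel\rangle+\langle a_0,V_\parallel\rangle\big],\\
\sqrt2\,\Gamma S_8&={\rm Im}\big[\langle V_0,V_\perp\rangle+\langle a_0,a_\perp\rangle\big], &\Gamma S_5/\sqrt2&=-{\rm Re}\big[\langle V_0,a_\perp\rangle+\langle a_0,V_\perp\rangle\big],\\
\Gamma S_9&=-{\rm Im}\big[\langle V_\parallel,V_\perp\rangle+\langle a_\parallel,a_\perp\rangle\big], &\tfrac23\Gamma A_{\rm FB}&=-{\rm Re}\big[\langle V_\parallel,a_\perp\rangle+\langle a_\parallel,V_\perp\rangle\big].
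\end{aligned}\tag{2}$$

Other angular conventions differ by signs of amplitudes or by complex conjugation, which affects none of our bounds.

Eq. (2) is written for massless muons. It stays exact for massive ones if three changes are made: $V$ and $a$ include the muon velocity $\beta$; the coefficients of $S_5$, $S_7$ and $A_{\rm FB}$ are integrated with an extra weight $\beta$; and the longitudinal and transverse rates are taken from $-I_2^c$ and $4I_2^s$. Above $2.5\ {\rm GeV}^2$ one has $1-\beta<1\%$, which we neglect numerically.

Now define $v=(V_0,V_\parallel,iV_\perp)$ and $b=(ia_0,ia_\parallel,-a_\perp)$. In a basis that is orthonormal for the real product $f\cdot h$, these are real matrices with three rows, and Eq. (2) is equivalent to

$$M\equiv\Gamma\begin{pmatrix} f_0&\sqrt2S_4+\frac{i}{\sqrt2}S_7&\sqrt2S_8-\frac i{\sqrt2}S_5\\ &f_\parallel&-S_9-\frac{2i}3A_{\rm FB}\\ {\rm h.c.}&&f_\perp\end{pmatrix}=(v+ib)(v+ib)^\dagger .\tag{3}$$

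This is a binned form of the Gram structure found in Refs. [10, 11]. Its useful feature is that a change of the vector amplitudes alters only the real part of $v+ib$.

Our first result concerns two sets of amplitudes, $(V,a)$ and $(\tilde V,a)$, with the same axial part. Let $\Delta C_9^\lambda=C_9^\lambda-\tilde C_9^\lambda$, and let $\Delta_T$ be its CP-averaged root mean square in the transverse amplitudes,

$$\Delta_T^2=\frac{\int dq^2\,\big(|\Delta C_9^\parallel|^2\mathcal F_\parallel^2+|\Delta C_9^\perp|^2\mathcal F_\perp^2\big)}{\int dq^2\,\big(\mathcal F_\parallel^2+\mathcal F_\perp^2\big)} .$$

*For any bin and any form factors, the binned values of $P_2=\frac23A_{\rm FB}/(1-F_L)$ for the two sets satisfy*

$$\boxed{\;\Delta_T\ \ge\ \big|\widehat C(P_2)-\widehat C(\tilde P_2)\big|,\qquad \widehat C(P_2)=|C_{10}|\,\frac{2P_2}{1+\sqrt{1-4P_2^2}}\;}\tag{4}$$

*and no larger function of $P_2$ and $\tilde P_2$ is a lower bound.*

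We prove Eq. (4) together with its analogues for $S_5$ and $S_7$. Choose two polarisations $j\ne k$ and a number $c>0$, and form the two-component vectors

$$w=(v_j,\ c\,v_k),\qquad u=(-c\,b_k,\ b_j).$$

By Eq. (3), the norms $h_\pm=\|w\pm u\|$ are observable:

$$h_\pm^2=M_{jj}+c^2M_{kk}\pm2c\,{\rm Im}M_{jk}.$$

Hence so is

$$g=\frac{h_+-h_-}{h_++h_-}=\frac{\tau}{1+\sqrt{1-\tau^2}},\qquad \tau=\frac{2c\,{\rm Im}M_{jk}}{M_{jj}+c^2M_{kk}},$$

which does not depend on $\Gamma$. For two sets of amplitudes we have the identity

$$g-\tilde g=2\,\frac{\tilde h_-(h_+-\tilde h_+)-\tilde h_+(h_--\tilde h_-)}{(h_++h_-)(\tilde h_++\tilde h_-)} .$$

The triangle inequality gives $|h_\pm-\tilde h_\pm|\le\|w-\tilde w\|+\|u-\tilde u\|$ and $h_++h_-\ge2\|u\|$. Therefore

$$|g-\tilde g|\le\frac{\|w-\tilde w\|+\|u-\tilde u\|}{\|u\|}.\tag{5}$$

For a common axial part, $u=\tilde u$ and this reads

$$\frac{\|V_j-\tilde V_j\|^2+c^2\|V_k-\tilde V_k\|^2}{\|a_j\|^2+c^2\|a_k\|^2}\ \ge\ (g-\tilde g)^2 .\tag{6}$$

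The pair $(\parallel,\perp)$ with $c=1$ has $\tau=-2P_2$ and gives Eq. (4). The pairs $(0,\perp)$ and $(0,\parallel)$ give the bounds from $S_5$ and $S_7$.

To see that the bound is optimal, take any axial amplitudes and any $g,\tilde g\in[-1,1]$, and set $w=gu$ and $\tilde w=\tilde gu$. Then $h_\pm=(1\pm g)\|u\|$, so the prescribed values are reproduced and Eq. (6) is an equality. In the large-recoil limit, where $|\mathcal F_\parallel|=|\mathcal F_\perp|$, the extremal configuration for Eq. (4) is a constant real shift of $C_9$.

It is well known that $P_2$ measures the ratio of the vector and axial coefficients at fixed $q^2$ when the former is real and equal for the two transverse polarisations [11, 12]. Positivity bounds on a single set of observables are also known [13]. The new content of Eq. (4) is that the relation survives as an optimal inequality when all three of these restrictions are dropped.

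In Table 1 we apply Eq. (4) to the two modes. Isospin symmetry makes their axial amplitudes equal, so $\Delta_T$ measures the spectator-dependent part of the vector amplitudes. By Eq. (5), a 1% isospin breaking in the local form factors would weaken the bound by only 0.04.

| $q^2$ [GeV$^2$] | $P_2(B^0)$ | $P_2(B^+)$ | $\widehat C(B^0)$ | $\widehat C(B^+)$ | $\widehat C(B^+)-\widehat C(B^0)$ |
|---|---|---|---|---|---|
| $[2.5,4]$ | $-0.191\pm0.124$ | $0.03\pm0.28$ | $-0.81\pm0.57$ | $0.1\pm1.2$ | $0.9\pm1.3$ |
| $[4,6]$ | $0.105\pm0.069$ | $-0.15\pm0.21$ | $0.44\pm0.29$ | $-0.6\pm0.9$ | $-1.1\pm1.0$ |
| $[6,8]$ | $0.207\pm0.050$ | $-0.06\pm0.14$ | $0.89\pm0.23$ | $-0.2\pm0.6$ | $-1.1\pm0.6$ |
| weighted mean | | | | | $-0.8\pm0.5$ |

**Table 1:** Comparison of the two modes, using the data of Refs. [1, 2] and $|C_{10}|=4.1$. Statistical and systematic errors are added in quadrature, the larger of two asymmetric errors is used, and errors are propagated linearly with the bins taken as independent. The bin $[1.1,2.5]$ is omitted because the $B^0$ value lies too close to $|P_2|=1/2$ for linear propagation.

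The modulus of each entry in the last column is a lower bound on $\Delta_T$ in that bin. The modulus of the weighted mean is therefore a lower bound on the largest of the three $\Delta_T$, whatever the shape of the effect. The mean has the sign and size of the difference between the two fits of Ref. [4], so a difference of this size is present in the data without any hadronic input. It deviates from zero by only $1.7\sigma$, and this test requires no isospin breaking.

Eq. (4) also applies when the second set of amplitudes is a SM prediction. Then $\Delta C_9^\lambda$ is the sum of a NP shift $\delta C_9$ and of whatever non-local terms the prediction misses. If the latter have root mean square at most $E$, the triangle inequality gives

$$|\delta C_9|+E\ \ge\ \big|\widehat C(P_2^{\rm exp})-\widehat C(P_2^{\rm SM})\big| .\tag{7}$$

The choice among parameterisations of the power corrections is thus reduced to the single number $E$. Form factors enter only through $P_2^{\rm SM}$.

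As an example, predictions for the $[6,8]\ {\rm GeV}^2$ bin lie near $0.4$ in the LHCb sign convention [14]. Taking $P_2^{\rm SM}=0.40$ as an input gives $\widehat C=2.05$. The right-hand side of Eq. (7) is then $1.16\pm0.23$ for $B^0$ and $2.3\pm0.6$ for $B^+$, with experimental errors only. Changing the input by $\pm0.02$ moves both numbers by about $\pm0.17$. These values are comparable to the constant shifts fitted in Ref. [4]. In this bin, no choice of phases, helicity structure or $q^2$ dependence allows a hadronic explanation with a smaller root mean square.

Eq. (7) cannot separate NP from hadronic effects, but the absorptive part of the amplitude can be isolated. Define

$$\Theta(f,\bar f)=(\bar f^*,f^*).$$

This map obeys $\Theta^2=1$, $\Theta i=-i\Theta$ and $\langle\Theta f,\Theta h\rangle=\langle f,h\rangle^*$. All local amplitudes are even under $\Theta$, for arbitrary complex Wilson coefficients. (For a finite $K^*$ width, this holds after removing the common elastic $K\pi$ phase, which cancels in Eq. (2).) Write $V_\lambda=x_\lambda+iy_\lambda$ with $x_\lambda$ and $y_\lambda$ both even. Then $y_\lambda$ is purely non-local. Let $\eta_\lambda(q^2)={\rm Re}(y_\lambda/a_\lambda)$, which for real $C_{10}$ is the CP average of ${\rm Im}\,C_9^\lambda/C_{10}$.

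*For any bin and any complex Wilson coefficients,*

$$\boxed{\;\left|\frac{\int dq^2\,\mathcal F_0\mathcal F_\parallel\,(\eta_\parallel-\eta_0)}{\int dq^2\,\mathcal F_0\mathcal F_\parallel}\right|\ \ge\ \frac{\sqrt2\,|S_7|}{\sqrt{f_0f_\parallel}+\sqrt2\,|S_4|}=\frac{2|P_6'|}{\sqrt{1-P_1}+2|P_4'|}\;}\tag{8}$$

*and this is the best bound obtainable from $F_L$, $S_3$, $S_4$ and $S_7$.* Here $P_1=2S_3/(1-F_L)$ and $P'_{4,6}=S_{4,7}/\sqrt{F_L(1-F_L)}$. Since $\mathcal F_0\mathcal F_\parallel$ has a fixed sign, the left-hand side is the modulus of an ordinary weighted average.

For the proof, let $K=a_0\cdot a_\parallel$ and denote this average by $\bar\eta$. Products of even amplitudes are real, so Eq. (2) gives

$$\Gamma S_7/\sqrt2=a_0\cdot y_\parallel-y_0\cdot a_\parallel=K\bar\eta .$$

It also gives $2K=\sqrt2\,\Gamma S_4+a_0\cdot a_\parallel-V_0\cdot V_\parallel$. Two applications of the Cauchy–Schwarz inequality yield

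$$2|K|\le\sqrt2\,\Gamma|S_4|+\|a_0\|\|a_\parallel\|+\|V_0\|\|V_\parallel\|\le\Gamma\big(\sqrt2\,|S_4|+\sqrt{f_0f_\parallel}\big),$$

and Eq. (8) follows.

For optimality, rescale the two polarisations, with a sign if necessary, so that $M_{00}=M_{\parallel\parallel}=1$ and $M_{0\parallel}=p+ir$ with $p\ge0$. Positivity of $M$ requires $p^2+r^2\le1$, and the bound becomes $2|r|/(1+p)$. Take

$$a_0=a_\parallel=a,\qquad \|a\|^2=\frac{1+p}2,\qquad V_\parallel=-V_0=x+\frac{i\,r}{1+p}\,a,\qquad \|x\|^2=\frac{1-p^2-r^2}{2(1+p)},$$

with $a$ and $x$ even. These amplitudes reproduce the given entries of $M$ and have $\bar\eta=2r/(1+p)$.

| $q^2$ [GeV$^2$] | $P_1$ | $P_4'$ | $P_6'$ | $\widehat I$ |
|---|---|---|---|---|
| $[2.5,4]$ | $0.17\pm0.37$ | $-0.435\pm0.173$ | $-0.155\pm0.150$ | $-0.71\pm0.71$ |
| $[4,6]$ | $0.09\pm0.24$ | $-0.312\pm0.116$ | $-0.293\pm0.117$ | $-1.52\pm0.66$ |
| $[6,8]$ | $-0.07\pm0.21$ | $-0.574\pm0.093$ | $-0.155\pm0.098$ | $-0.58\pm0.37$ |
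| weighted mean | | | | $-0.79\pm0.30$ |

**Table 2:** The quantity $\widehat I=2|C_{10}|P_6'/(\sqrt{1-P_1}+2|P_4'|)$ for the $B^0$ mode [1]. Its modulus is a lower bound on that of the bin average of ${\rm Im}(C_9^\parallel-C_9^0)$. Errors are treated as in Table 1, and correlations between observables are neglected.

Table 2 shows that in at least one bin the helicity-dependent absorptive part must reach $0.8\pm0.3$. This is as large as the real shift favoured by the NP fits, and no heavy NP in the operators considered can supply it. The bound refers to the whole absorptive part, including the piece calculable in QCD factorisation. For comparison, the estimate ${\rm Im}\,C_7^{\rm eff}\simeq-0.027$ quoted in Ref. [7] corresponds to about $0.2$–$0.4$ in these bins.

The observation that $S_7$ calls for a sizeable hadronic phase is due to Altmannshofer, Christensen and Stangl [6]. They, and Bordone, Isidori and Tinari [7], related $S_7$ to these imaginary parts through approximate formulas containing form factor ratios. Eq. (8) replaces those formulas by an exact bound in which only $C_{10}$ sets the scale.

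The bounds so far use a few observables each. The problem can also be solved with all eight angular observables and the rate at once. For positive semidefinite $M$ and $\tilde M$, let $d^2(M,\tilde M)$ be the minimum of $\sum_\lambda\|V_\lambda-\tilde V_\lambda\|^2$ over all square-integrable $V$, $\tilde V$ and $a$ such that $(V,a)$ gives $M$ and $(\tilde V,a)$ gives $\tilde M$. We set $d=\infty$ if no such amplitudes exist. *Then*

$$\boxed{\;d^2(M,\tilde M)=\sup_{\Omega}\Big\{{\rm tr}\big[W(M+\tilde M)\big]-2\,\big\|M^{1/2}\,W\,\tilde M^{1/2}\big\|_1\Big\},\qquad W=1+i\Omega\;}\tag{9}$$

*where $\Omega$ runs over all real antisymmetric $3\times3$ matrices and $\|\cdot\|_1$ is the sum of the singular values.*

An optimisation over functions is thus reduced to a concave maximisation in three variables, and every trial $\Omega$ gives a valid bound. Since $\sum_\lambda\|a_\lambda\|^2\le\Gamma$, the root mean square of $\Delta C_9^\lambda$ over all three polarisations is at least $|C_{10}|\,d/\sqrt\Gamma$.

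To derive Eq. (9), let $N=v+ib$, $\tilde N=\tilde v+ib$ and $Z=N\tilde N^\dagger$. The block matrix

$$G=\begin{pmatrix}M&Z\\Z^\dagger&\tilde M\end{pmatrix}$$

is positive semidefinite. This holds if and only if $Z=M^{1/2}C\tilde M^{1/2}$ for a matrix $C$ of operator norm at most one [15]. Such $Z$ form a compact convex set $\mathcal Z$. Moreover,

$$D(Z)\equiv M+\tilde M-Z-Z^\dagger=(v-\tilde v)(v-\tilde v)^T$$

is real, and its trace is the quantity to be minimised.

Conversely, take any $Z\in\mathcal Z$ for which $D(Z)$ is real. Write $G$ as the Gram matrix of the rows of two complex $3\times6$ matrices $N$ and $\tilde N$. The rows of $N-\tilde N$ have the same Gram matrix as those of the real matrix $(D^{1/2},0)$. Hence there is a unitary $U$ with $(N-\tilde N)U=(D^{1/2},0)$, so that $NU$ and $\tilde NU$ have the same imaginary part. Their real and imaginary parts define $v$, $\tilde v$ and $b$. Mapping the six columns to six functions on the bin that are orthonormal for $f\cdot h$ produces amplitudes with the required observables.

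The quantity ${\rm tr}(i\Omega D)=-{\rm tr}(\Omega\,{\rm Im}D)$ vanishes for all $\Omega$ exactly when $D$ is real. We have therefore shown that

$$d^2=\min_{Z\in\mathcal Z}\ \sup_\Omega\ {\rm tr}\,[W D(Z)].$$

The function is affine in each variable and $\mathcal Z$ is compact and convex, so the minimax theorem [16] allows the two operations to be exchanged. Finally, $\max_C{\rm Re}\,{\rm tr}(WM^{1/2}C\tilde M^{1/2})=\|M^{1/2}W\tilde M^{1/2}\|_1$, which proves Eq. (9).

At $\Omega=0$, the expression in braces is the squared Bures distance, which by Uhlmann's theorem [17] is the answer for unrestricted changes of the amplitudes. The supremum over $\Omega$ encodes the fact that hadronic effects leave the axial amplitudes untouched, and it can even be infinite. For instance, $w-\tilde w=(w-u)-(\tilde w-u)$ implies

$$|h_+-\tilde h_+|\le h_-+\tilde h_- ,$$

and the same inequality holds with $+$ and $-$ exchanged. These relations between the $B^0$ and $B^+$ partial rates hold for spectator-dependent non-local terms of any size.

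The same formula gives the smallest absorptive amplitude allowed by a single data set. Let $\sigma={\rm diag}(1,1,-1)$, so that $M^\Theta=\sigma M^*\sigma$ is $M$ with $S_7$, $S_8$ and $S_9$ reversed. *Among all amplitudes with $\Theta a=a$ that reproduce $M$,*

$$\min\sum_\lambda\|y_\lambda\|^2=\tfrac14\,d^2(M,M^\Theta).\tag{10}$$

The amplitudes $(\Theta V,a)$ give $M^\Theta$, and $V-\Theta V=2iy$. The left-hand side is therefore at least as large as the right-hand side.

For equality, take optimal real $3\times6$ matrices $v$, $\tilde v$ and $b$ for the pair $(M,M^\Theta)$, and form the $3\times12$ matrices

$$v_\star=(v,\ \sigma\tilde v)/\sqrt2,\qquad b_\star=(b,\ -\sigma b)/\sqrt2 .$$

Through Eq. (3) they give $\frac12[M+\sigma(M^\Theta)^*\sigma]=M$. Embed $\mathbb R^{12}$ isometrically in the space of amplitudes so that the exchange of the two blocks acts as $\Theta$. This is done by sending its even vectors to real functions and its odd vectors to imaginary functions, with $\bar f=f$. Then $\Theta b_\star=-\sigma b_\star$, which is the condition $\Theta a=a$. The matrix that represents $\Theta V$ is $\sigma\Theta v_\star=(\tilde v,\sigma v)/\sqrt2$, and its distance from $v_\star$ is $\|v-\tilde v\|=d$. This proves Eq. (10). Its $\Omega=0$ counterpart is known in quantum information as the geometric measure of imaginarity [18].

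Our results have three limitations. They are lower bounds, because equal observables need not imply equal amplitudes. They do not remove the degeneracy between a real shift of $C_9$ and a hadronic effect of the same shape. Finally, the tables are direct substitutions of the data of Refs. [1, 2] into the closed formulas, with approximate errors. We have not performed a global fit, used the data of Ref. [3], or evaluated Eqs. (9) and (10) numerically.

In summary, the comparison of the $B^0$ and $B^+$ modes can be made without form factors and without an assumption on power corrections, and Eqs. (4) and (8)–(10) give the optimal bounds. Between $2.5$ and $8\ {\rm GeV}^2$, the lower bound on the spectator-dependent shift of the effective $C_9$ is $0.8\pm0.5$, which is compatible with zero. The lower bound on its helicity-dependent absorptive part in the $B^0$ mode is $0.8\pm0.3$. Every model of the non-local amplitudes, with or without NP in the operators considered, has to respect these bounds.
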